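\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tree}{\mathbb{T}}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Triangles, squares and rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By work of Gersten and Short, nonpositive curvature implies
  biautomaticity for compact $2$-complexes made of unit triangles, of
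  unit squares, or of copies of one Euclidean Coxeter triangle.  Levitt
  and McCammond conjectured that triangles and squares may be mixed,
  with a common theory in all dimensions as the eventual goal.  We show
  that neither their conjecture nor the theorem on Coxeter triangles
  extends to high dimensions.  There is a compact nonpositively curved
  $6$-complex in which every $2$-cell is a unit equilateral triangle or
  a unit square and whose fundamental group embeds in no biautomatic
  group.  For all large $n$, examples with this last property can also
  be built from the Coxeter simplex of type $\widetilde B_n$,
  $\widetilde C_n$ or $\widetilde D_n$.  The original $2$-dimensional
  conjecture is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

Nonpositive curvature alone does not make a group biautomatic.  Leary
and Minasyan gave the first counterexamples \cite{LeMi21}, and Hughes and
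Valiunas gave one of a different kind \cite{HuVa24}.  Many of the
positive results add a hypothesis on the shapes of the cells.  The
pattern was set by Gersten and Short \cite{GeSh90,GeSh91}; see also the
account in \cite{FHT11}.

\begin{thm}[Gersten--Short]\label{thm:gs}
  A compact nonpositively curved $2$-complex of type $\widetilde
  A_1\times\widetilde A_1$, $\widetilde A_2$, $\widetilde B_2$ or
  $\widetilde G_2$ has a biautomatic fundamental group.
\end{thm}

The first two types are the complexes of unit squares and of unit
equilateral triangles.  Each has a successor in all dimensions, namely
nonpositively curved cube complexes \cite{NiRe98} and systolic complexes
\cite{JaSw06}, and both of these theories produce biautomatic groups.
Levitt and McCammond proposed the following conjecture as a step toward
a theory containing both \cite{LeMc12}.

\begin{conj}[Levitt--McCammond]\label{conj:lm}
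  If every $2$-cell of a compact nonpositively curved $2$-complex is a
  unit equilateral triangle or a unit square, then its fundamental group
  is biautomatic.
\end{conj}

Kandybo has since disproved the auxiliary conjectures of \cite{LeMc12}
about flats \cite{Ka24}, and Conjecture~\ref{conj:lm} itself is recorded
as open in \cite{Loc26}.  Its hypothesis makes sense in every dimension.
Call a piecewise Euclidean complex a \emph{triangle-square complex} if
its edges have unit length and its $2$-cells are equilateral triangles
and squares.  This class contains the cube complexes and the complexes of
regular simplices, and it is closed under products.  The extended
conjecture holds for cube complexes of any dimension \cite{NiRe98} and for
complexes of regular tetrahedra \cite{Le11}.  Our main result is that it
fails in general.

\begin{thm}[Triangles and squares]\label{thm:main}
  For every $n\geq 6$ there is a compact nonpositively curved
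  triangle-square complex $K$ of dimension $n$ whose fundamental group is
  not a subgroup of any biautomatic group.  For $n=6$ the maximal cells
  of $K$ have three shapes, and no group acting geometrically by cellular
  isometries on $\widetilde K$ is a subgroup of a biautomatic group.
\end{thm}

Theorem~\ref{thm:gs} suggests a second route to higher dimensions, which
is to use a single cell shape, the fundamental simplex of a Euclidean
Coxeter group.  This works for Euclidean buildings \cite{No00,Sw06} and
for complexes satisfying suitable lattice conditions on their links
\cite{Ha21}.  Nonpositive curvature turns out not to be enough.

\begin{thm}[Coxeter simplices]\label{thm:coxeter}
  For all sufficiently large $n$ and each of the types $\widetilde B_n$,
  $\widetilde C_n$ and $\widetilde D_n$, there is a compact
  nonpositively curved complex of that type, with no free faces, whose
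  fundamental group is not a subgroup of any biautomatic group.
\end{thm}

The simplex of type $\widetilde C_n$ is the standard orthoscheme of Brady
and McCammond \cite{BrMc10}, so Theorem~\ref{thm:coxeter} applies in
particular to complexes of orthoschemes.

The groups behind both theorems are those of Leary and Minasyan, and the
obstruction is theirs, in the form due to Valiunas \cite{Va23}: a
biautomatic group cannot commensurate a lattice by a rotation of infinite
order.  What is new is that such a rotation can be built from these rigid
cells.  Overlaying a tiling with a rotated copy of itself creates
uncontrolled lengths and angles, so the usual classifying spaces of these
groups are of no direct use.  We write the rotation as a product of two
reflections instead.  Each reflection is a symmetry of its own tiling of
Euclidean space, and the two tilings are joined by a flat slab made of
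allowed cells.  We prove nothing about Conjecture~\ref{conj:lm} in its
original dimension.

Sections~\ref{sec:npc} and~\ref{sec:biaut} collect the background on
curvature and biautomaticity.  Section~\ref{sec:slabs} constructs the
slabs and Section~\ref{sec:mirrors} assembles them into compact
complexes.  Theorem~\ref{thm:main} is proved in Sections~\ref{sec:ts}
and~\ref{sec:flats}, and Theorem~\ref{thm:coxeter} in
Section~\ref{sec:ortho}.  Section~\ref{sec:remaining} lists the cases
that these methods leave untouched.

\section{Nonpositive curvature}\label{sec:npc}

Our reference for this section is \cite{BrHa99}.

\begin{defn}[Piecewise Euclidean complexes]
  A \emph{piecewise Euclidean complex} is formed from convex Euclidean
  polytopes by identifying faces isometrically.  As in \cite{LeMc12}, two
  faces of one polytope may be identified.  The complex is
  \emph{nonpositively curved} if it is locally $\cat(0)$.  The universal
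  cover of a compact connected nonpositively curved complex is $\cat(0)$.
  A group action is \emph{geometric} if it is proper, cocompact and
  isometric.
\end{defn}

\begin{defn}[Complexes of Coxeter type]\label{def:type}
  Let $W$ be an irreducible Euclidean Coxeter group acting on $\R^n$ with
  fundamental simplex $\Delta$.  A piecewise Euclidean complex has
  \emph{type $W$} if it admits a continuous map to $\Delta$ that restricts
  to an isometry on each maximal cell.  It has \emph{no free faces} if
  each cell of codimension one lies in at least two maximal cells.  One
  example is the quotient of the Coxeter complex by the translation
  subgroup of $W$, which we call the \emph{Coxeter torus}.
\end{defn}

\begin{exmp}[Orthoschemes]\label{ex:ortho}
  Put $v_0=0$ and $v_k=e_1+\dots+e_k\in\R^n$.  The \emph{standard
    orthoscheme} $\conv(v_0,\dots,v_n)$ is the fundamental simplex of
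  type $\widetilde C_n$, and it satisfies $|v_j-v_k|^2=|j-k|$.  Replacing
  the vertex $v_1$ by $2e_1$ gives the fundamental simplex of type
  $\widetilde B_n$.  Replacing in addition $v_{n-1}$ by $v_n-2e_n$ gives
  that of type $\widetilde D_n$.  All three simplices have the face
  $\conv(v_2,\dots,v_{n-2})$.
\end{exmp}

No links need to be examined in this article.  Our complexes are either
locally isometric to the product of a Euclidean space and a tree, which is
$\cat(0)$, or are obtained from such complexes by the following case of
\cite[Proposition~II.11.6]{BrHa99}.

\begin{prop}[Gluing]\label{prop:gluing}
  Let $X$ and $Y$ be compact nonpositively curved complexes, each
  containing an embedded, locally convex copy of the same Euclidean
  simplex.  The complex obtained by identifying the two copies is
  nonpositively curved.
\end{prop}

\section{Biautomaticity}\label{sec:biaut}

Biautomaticity enters only through one obstruction, which we state after
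recalling the definitions.

\begin{defn}[Biautomatic groups]
  A finitely generated group is \emph{biautomatic} if there is a regular
  language over a finite generating set that maps finite-to-one onto the
  group and has the following property.  Any two paths in the Cayley graph
  that are labeled by words of the language, start at most one unit apart
  and end at most one unit apart stay uniformly close at all times.
\end{defn}

\begin{defn}[Commensurators]
  Let $H\cong\Z^m$ be a subgroup of a group $G$.  An element $g$
  \emph{commensurates} $H$ if $H\cap gHg^{-1}$ has finite index in both $H$
  and $gHg^{-1}$.  These elements form a subgroup of $G$.  Conjugation by
  such an element is an isomorphism between two finite index subgroups of
  $H$, so it determines a matrix in $GL(H\otimes\Q)$, the \emph{holonomy}
  of $g$.
\end{defn}

The next result is \cite[Theorem~1.2]{Va23}.  It was first proved for
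quasiconvex $H$ in \cite[Theorem~1.2]{LeMi21}.

\begin{thm}[Leary--Minasyan, Valiunas]\label{thm:finite}
  If $G$ is biautomatic and $H\cong\Z^m$ is a subgroup of $G$, then the
  holonomies of the elements commensurating $H$ form a finite group.
\end{thm}

An element that commensurates $H$ still does so, with the same holonomy, in
every larger group.  This gives the form that we use.

\begin{cor}[Infinite holonomy]\label{cor:obstruction}
  Suppose that a group $G$ has a subgroup $H\cong\Z^m$ whose
  commensurating elements have infinitely many holonomies.  Then $G$ is
  not a subgroup of any biautomatic group.
\end{cor}

\section{Slabs}\label{sec:slabs}

In this section we tile the region between two parallel hyperplanes so as
to induce different tilings on its two sides.  The construction is
classical; in the theory of subdivisions it is a form of the Cayley trick
\cite{DRS10}.

\begin{defn}[Delaunay cells]
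  Let $S$ be a closed discrete subset of a Euclidean space.  A
  \emph{Delaunay cell} of $S$ is the convex hull of the set of points of
  $S$ nearest to some point $y$.  These nearest points lie on a sphere
  about $y$, so each of them is a vertex of the cell.  If $S$ is a coset
  of a lattice, the Delaunay cells tile the space face-to-face.  Every
  isometry that preserves $S$ preserves this \emph{Delaunay tiling}.
\end{defn}

\begin{defn}[Two layers]
  Let $B$ and $T$ be cosets of lattices in $\R^m$, with Delaunay tilings
  $\cB$ and $\cT$.  For $x\in\R^m$, let $\beta(x)$ and $\tau(x)$ be the
  sets of points of $B$ and of $T$ nearest to $x$.  Given a height $h>0$,
  the \emph{mixed cell} at $x$ is
  \[
    F(x)=\conv\bigl((\beta(x)\times\{0\})\cup(\tau(x)\times\{h\})\bigr).
  \]
\end{defn}

\begin{lem}[Slabs]\label{lem:slab}
  The mixed cells, together with the cells of $\cB\times\{0\}$ and
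  $\cT\times\{h\}$, form a locally finite face-to-face tiling $\cS_h$ of
  $\R^m\times[0,h]$.  They are the Delaunay cells of
  $S=(B\times\{0\})\cup(T\times\{h\})$.
\end{lem}

\begin{proof}
  The squared distances from $(x,z)$ to the two layers are $d(x,B)^2+z^2$
  and $d(x,T)^2+(h-z)^2$.  For fixed $x$ their difference is a nonconstant
  affine function of $z\in\R$.  Thus the bottom layer is nearer for small
  $z$, the top layer is nearer for large $z$, and they tie for exactly one
  $z$.  This identifies the Delaunay cells of $S$ with the cells listed.
  Their diameters are bounded, so they are locally finite.

  Now lift each $v\in S$ to $(v,|v|^2)$.  The Delaunay cells are the
  projections of the lower faces of the convex hull of the lifted points,
  so they meet face-to-face.  The lower boundary of this hull is the graph
  of a convex function on the slab, which has a supporting affine function
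  at each interior point.  Hence the cells cover the interior of the slab,
  and by local finiteness they cover its boundary as well.
\end{proof}

We need two specific pairs of layers, and it is convenient to describe them
together.

\begin{defn}[Cubic and hexagonal layers]\label{def:layers}
  The \emph{cubic data} are
  \[
    m=5,\quad a=(1,1,1,1,1),\quad p=(\half,\half,0,0,0),\quad
    q=(0,0,\half,\half,0),
  \]
  and the \emph{hexagonal data} are
  \[
    m=3,\quad a=(1,\sqrt3,1),\quad p=(\half,0,0),\quad
    q=(0,\tfrac{\sqrt3}{2},0).
  \]
  In both cases let $L=a_1\Z\times\dots\times a_m\Z$ and $s=p+q$.  Then $s$
  is a unit vector and $2p,2q\in L$, so $\Lambda=L\cup(L+s)$ is a lattice
  containing $L$ with index~$2$.  The layers are
  \[
    B=L \qquad\text{and}\qquad T=(L+p)\cup(L+q)=\Lambda+q .
  \]
\end{defn}

The bottom tiling $\cB$ is a tiling by boxes.  For the cubic data the top
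tiling $\cT$ is the product of a subdivided line with the tiling of $\R^4$
by regular cross-polytopes.  For the hexagonal data it is the product of a
subdivided line with the tiling of $\R^2$ by equilateral triangles.  The
tiling $\cS_h$ is invariant under translation by $L$, and its cells can all
be read off from one small box.

\begin{lem}[Nearest points]\label{lem:nearest}
  Let $D=[0,a_1/2]\times\dots\times[0,a_m/2]$.  The reflections in the
  facets of $D$ preserve each of $L$, $L+p$ and $L+q$, and the group that
  they generate has $D$ as a fundamental domain.  If $x\in D$ and
  $c\in\{0,p,q\}$, then the points of $L+c$ nearest to $x$ are the vertices
  of a box.  This box has $c$ as a vertex, and it has an edge direction
  $a_ie_i$ for exactly those $i$ with $|x_i-c_i|=a_i/2$.
\end{lem}

\begin{proof}
  Each $c_i$ is $0$ or $a_i/2$, and $L+c$ is the orthogonal product of the
  sets $a_i\Z+c_i$.  All of the assertions therefore reduce to the case of
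  one coordinate, where they are clear.
\end{proof}

\section{Mirrors}\label{sec:mirrors}

Each side of the slab has a mirror symmetry that the other side lacks.  We
use these two symmetries to close the slab up into a compact complex.  The
data may be either cubic or hexagonal throughout this section.

\begin{defn}[Two reflections]
  Let $P$ be the reflection of $\R^m$ that exchanges the first and last
  coordinates.  Let $Q$ be the affine reflection
  \[
    Q(x)=x-2\langle x-q,s\rangle s ,
  \]
  and let $A$ be the linear part of $QP$.
\end{defn}

\begin{lem}[An irrational rotation]\label{lem:rotation}
  The reflection $P$ preserves $B$ and the reflection $Q$ preserves $T$.
  Moreover $AL$ is a subgroup of index $2$ in $\Lambda$, and $A$ has
  infinite order.
\end{lem}

\begin{proof}
  Since $a_1=a_m$, we have $PL=L$.  The number $2\langle v,s\rangle$ equals
  $a_i^2$ or $0$ for $v=a_ie_i$, and it equals $2$ for $v=s$.  It is
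  therefore an integer for all $v\in\Lambda$.  Hence the linear part of $Q$
  preserves $\Lambda$.  As $Q$ fixes $q$, it preserves $T=\Lambda+q$.  It
  also follows that $AL$ has index $2$ in $\Lambda$.

  The map $A$ is the product of the reflections in the vectors $s$ and
  $r=e_1-e_m$.  We have $|s|^2=1$, $|r|^2=2$ and $\langle s,r\rangle=\half$,
  so the angle $\phi$ between them has $\cos^2\phi=\frac18$.  Thus $A$
  rotates the plane that they span through an angle $2\phi$ with
  $2\cos2\phi=-\frac32$.  This number is not an algebraic integer, so
  $e^{2i\phi}$ is not a root of unity.
\end{proof}

\begin{defn}[Admissible tilings]
  A locally finite face-to-face tiling $\cS$ of $\R^m\times[0,h]$ by convex
  polytopes is \emph{admissible} if it is invariant under $L$, the tiling
  that it induces at height $0$ is invariant under $P$, and the tiling that
  it induces at height $h$ is invariant under $\Lambda$ and $Q$.  By
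  Lemmas~\ref{lem:slab} and~\ref{lem:rotation}, each $\cS_h$ is admissible.
\end{defn}

\begin{defn}[The complex of a slab]\label{def:complex}
  Let $\cS$ be admissible and let $\cS^+$ be its tiling at height $h$.  The
  image of $\cS$ under $(x,z)\mapsto(Px,-z)$ tiles $\R^m\times[-h,0]$ and
  agrees with $\cS$ at height $0$.  The two halves form an $L$-invariant
  tiling of $\R^m\times[-h,h]$, which we call the \emph{double slab}.  It
  induces $\cS^+$ at height $h$ and $P\cS^+$ at height $-h$.  Put
  \[
    Y=(\R^m/L)\times[-h,h] \qquad\text{and}\qquad M=\R^m/\Lambda ,
  \]
  with the cell structures coming from the double slab and from $\cS^+$.
  The space $K(\cS)$ is obtained by attaching the two ends of $Y$ to $M$ by
  the maps
  \[
    (x,h)\mapsto x \qquad\text{and}\qquad (x,-h)\mapsto QPx .
  \]
\end{defn}

\begin{prop}[Closing up a slab]\label{prop:closing}
  If $\cS$ is admissible, then $K(\cS)$ is a compact nonpositively curved
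  complex of dimension $m+1$ whose cells are isometric to cells of $\cS$.
  Its universal cover is isometric to $\R^m\times\tree$, where $\tree$ is
  the regular tree of valence $4$ with edges of length $2h$.  Its
  fundamental group is
  \[
    G=\langle\, \Lambda,\ t \mid tvt^{-1}=Av \text{ for all } v\in L
    \,\rangle ,
  \]
  and $G$ is not a subgroup of any biautomatic group.
\end{prop}

\begin{proof}
  Both $L$ and $AL$ have index $2$ in $\Lambda$, so both attaching maps are
  well defined, locally isometric double coverings.  The first takes cells
  to cells by construction.  So does the second, because
  $QP(P\cS^+)=Q\cS^+=\cS^+$.  Hence $K(\cS)$ is a compact piecewise
  Euclidean complex with the stated cells.

  Away from $M$ the complex is locally Euclidean.  Near a point of $M$ it
  consists of four Euclidean half-balls glued isometrically along their
  common flat face.  It is therefore locally isometric to $\R^m\times\tree$
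  and is nonpositively curved.  In the universal cover, copies of
  $\R^m\times[-h,h]$ are glued by isometries of their boundary hyperplanes
  in the pattern of $\tree$.  Since $\tree$ has no cycles, coordinates can
  be chosen one slab at a time so that all of these isometries are the
  identity.  This gives the product description.

  The presentation follows from van Kampen's theorem.  In this HNN
  extension $\Lambda$ embeds, and $t$ commensurates it with holonomy $A$.
  Lemma~\ref{lem:rotation} and Corollary~\ref{cor:obstruction} give the
  last assertion.
\end{proof}

The group $G$ is the group $G(A,L)$ of \cite{LeMi21}.  It remains to find
admissible tilings with cells of the required shapes.

\section{Triangles and squares}\label{sec:ts}

In this section and the next we use the cubic data and set $h=1/\sqrt2$.
The point of this choice is that $|p|^2+h^2=|q|^2+h^2=1$, while also
$|p-q|=1$.

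\begin{lem}[Edges]\label{lem:edges}
  Every edge of $\cS_h$ has length $1$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:nearest} it suffices to consider the cells determined by
  a point $x\in D$.  An edge in the bottom layer is an edge of a unit cube.

  An edge in the top layer arises when $\tau(x)$ has exactly two points.  If
  both lie in $L+p$, or both lie in $L+q$, then they span an edge of a unit
  cube.  Otherwise one lies in each coset.  Since $p$ and $q$ are always
  among the nearest points of their cosets, we then have $\tau(x)=\{p,q\}$,
  and $|p-q|=1$.

  A mixed edge arises when $\beta(x)$ and $\tau(x)$ are single points.  Then
  $\beta(x)=\{0\}$ and $\tau(x)$ is $\{p\}$ or $\{q\}$, so the squared
  length of the edge is $\half+h^2=1$.
\end{proof}

\begin{lem}[Polygons]\label{lem:polygons}
  Every $2$-cell of $\cS_h$ is a unit equilateral triangle or a unit square.
\end{lem}

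\begin{proof}
  A $2$-cell is a Delaunay cell, so it is inscribed in a circle.  Its sides
  have length $1$ by Lemma~\ref{lem:edges}, so it is a regular $k$-gon.  We
  must show that $k\leq4$.  A mixed $2$-cell meets each boundary hyperplane
  in a vertex or an edge, and thus has at most four vertices.

  Suppose instead that the $2$-cell lies in one layer and that $k\geq5$.
  Let $u_1,u_2,u_3$ be consecutive vertices and let $R$ be the circumradius.
  The layer is a coset of a lattice, so it contains $u_1-u_2+u_3$.  This
  point lies in the plane of the polygon, at distance
  $|2\cos(2\pi/k)-1|\,R<R$ from its center.  This contradicts the definition
  of a Delaunay cell.
\end{proof}

For completeness we identify the maximal cells.

\begin{prop}[Three shapes]\label{prop:shapes}
  Every maximal cell of $\cS_h$ is the product of a unit interval with one
  of three $5$-dimensional polytopes.  Each of these is the convex hull of a
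  regular $4$-dimensional cross-polytope at height $h$ and, respectively, a
  point, a square or a $4$-cube at height $0$.
\end{prop}

\begin{proof}
  Both layers are products with $\Z$ in the fifth coordinate, so $\cS_h$ is
  a product with the subdivided line.  We discard that coordinate and take
  $x\in[0,\half]^4$.  Since
  \[
    |x-p|^2-|x-q|^2=(x_3+x_4)-(x_1+x_2),
  \]
  the set $\tau(x)$ meets both cosets exactly when $x$ lies on the
  hyperplane $x_1+x_2=x_3+x_4$.

  The cell $F(x)$ is maximal when the differences of points of $\beta(x)$
  and the differences of points of $\tau(x)$ together span $\R^4$.  By
  Lemma~\ref{lem:nearest}, their span is generated by some of the $e_i$ with
  $x_i\in\{0,\half\}$, together with $p-q$ if $x$ is on the hyperplane.  On
  the hyperplane, if three coordinates lie in $\{0,\half\}$ then so does the
  fourth.  Thus a maximal cell can only come from a corner of $[0,\half]^4$.
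  If this corner has $x_1+x_2>x_3+x_4$, then $\tau(x)\subset L+p$ and
  $x_i=0$ for some $i\in\{3,4\}$, so $e_i$ is not in the span.  The opposite
  inequality is excluded in the same way.

  The corners on the hyperplane are $0$, the four corners equivalent to
  $(\half,0,\half,0)$ under permutations of coordinates preserving $T$, and
  $(\half,\half,\half,\half)$.  There $\beta(x)$ is the vertex set of a
  point, a square and a $4$-cube, respectively.  In each case $\tau(x)$ is
  the vertex set of two unit squares centered at $x$ and lying in orthogonal
  planes, which is that of a regular cross-polytope.
\end{proof}

Unit-edge polytopes with all vertices in two parallel hyperplanes are
familiar in the study of regular-faced polytopes \cite{Kl00}, and no novelty
is claimed for these three shapes.

\begin{thm}[A triangle-square counterexample]\label{thm:example}
  The complex $K=K(\cS_h)$ is a compact nonpositively curved triangle-square
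  complex of dimension $6$, with three shapes of maximal cells.  Its
  fundamental group is not a subgroup of any biautomatic group.
\end{thm}

\begin{proof}
  Combine Proposition~\ref{prop:closing} with Lemmas~\ref{lem:edges}
  and~\ref{lem:polygons} and Proposition~\ref{prop:shapes}.
\end{proof}

The product of $K$ with $n-6$ circles, each made of one unit edge, is a
compact nonpositively curved triangle-square complex of dimension $n$ whose
fundamental group contains $\pi_1(K)$.  This proves all of
Theorem~\ref{thm:main} except its final assertion.

\section{Flats}\label{sec:flats}

The edges of a plane tiled by unit triangles and squares point in at most
six directions.  This fact underlies the embedding of every such plane into
a product of two triangulated planes in \cite{LeMc12}.  In dimension $6$ it
has no analog, and its failure obstructs every geometric action on
$\widetilde K$.

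\begin{prop}[A turning flat]\label{prop:flat}
  The complex $\widetilde K=\R^5\times\tree$ contains a subcomplex
  $\R^5\times\ell$, where $\ell$ is a line in $\tree$, whose edges at the
  vertices of $\ell$ point in infinitely many directions in $\R^5$.
\end{prop}

\begin{proof}
  For each $k\in\Z$, tile $\R^5\times[(2k-1)h,(2k+1)h]$ by the image of the
  double slab under $(x,z)\mapsto((QP)^kx,\,z+2kh)$.  The top of the $k$-th
  piece carries the tiling $(QP)^k\cT$.  The bottom of the next piece
  carries $(QP)^{k+1}P\cT=(QP)^k\cT$, so the pieces fit together to tile
  $\R^6$.

  Map each piece back to the double slab and then to $K$.  By
  Definition~\ref{def:complex} these maps agree on the overlaps.  At each
  overlap the two sides enter $Y$ through different ends, so the result is a
  cellular local isometry $\R^6\to K$.  It lifts to an isometric embedding
  with image of the form $\R^5\times\ell$.

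  The tiling $\cT$ has an edge from $p-e_1$ to $p$, so $(QP)^k\cT$ has edges
  parallel to $A^ke_1$.  The vector $e_1$ has a nonzero component in the
  plane rotated by $A$, because $\langle e_1,s\rangle\neq0$.  By
  Lemma~\ref{lem:rotation} there are infinitely many such directions.
\end{proof}

\begin{thm}[No biautomatic lattices]\label{thm:lattices}
  No group acting geometrically by cellular isometries on $\widetilde K$ is
  a subgroup of a biautomatic group.
\end{thm}

\begin{proof}
  Let $\Gamma$ be such a group.  The subspaces $E_v=\R^5\times\{v\}$, for
  $v$ a vertex of $\tree$, are the components of the set of nonmanifold
  points.  Thus $\Gamma$ permutes them, and it commutes with the nearest
  point projections between them.  It follows that $\Gamma$ acts on
  $\R^5\times\tree$ through isometric actions on the two factors.  Let
  $\rho\colon\Gamma\to O(5)$ be the linear part of the first action.  The
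  edges lying in the subspaces $E_v$ fall into finitely many orbits, and
  they point in infinitely many directions by Proposition~\ref{prop:flat}.
  Hence $\rho(\Gamma)$ is infinite.

  The family of subspaces $E_v$ is invariant and locally finite, so the
  stabilizer $\Gamma_v$ acts geometrically on $E_v$.  By Bieberbach's
  theorem, $\Gamma_v$ has a finite index subgroup $H\cong\Z^5$ acting
  faithfully on $\R^5$ as a lattice of translations.  Since $\tree$ is
  locally finite, any two vertex stabilizers are commensurable.  Every
  $g\in\Gamma$ therefore commensurates $H$.  Conjugating the translation by
  $u$ by $g$ gives the translation by $\rho(g)u$, so the holonomy of $g$ is
  $\rho(g)$.  Corollary~\ref{cor:obstruction} now applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.  The space
$\widetilde K$ is isometric to the product of $\R^5$ and a tree, on which
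the biautomatic group $\Z^5\times F_2$ acts geometrically.  The obstruction
is thus carried by the triangle-square cell structure and not by the metric.

\section{Orthoschemes}\label{sec:ortho}

We now use the hexagonal data, with $h$ a large integer, and cut $\cS_h$
into faces of a single orthoscheme.  The tool is the weighted form of the
classical subdivision by circumcenters.

\begin{defn}[Centers and levels]
  Give each vertex $v$ of $\cS_h$ the weight $w(v)=0$ if it is in the bottom
  layer and $w(v)=h^2/2$ if it is in the top layer.  A \emph{center} of a
  cell $F$ is a point $c(F)\in\aff F$ such that $|c(F)-v|^2+w(v)$ has the
  same value for all vertices $v$ of $F$.  This value is the \emph{level}
  $\theta(F)$.  A center is unique when it exists, since the differences of
  the functions $|y-v|^2+w(v)$ are affine in $y$ and their gradients span
  the direction of $\aff F$.
\end{defn}

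\begin{lem}[Levels and distances]\label{lem:levels}
  If $F$ is a face of a cell $F'$ that has a center, then $F$ has a center
  and
  \[
    |c(F')-c(F)|^2=\theta(F')-\theta(F).
  \]
\end{lem}

\begin{proof}
  Let $y$ be the orthogonal projection of $c(F')$ to $\aff F$.  For each
  vertex $v$ of $F$ we have
  $|y-v|^2+w(v)=\theta(F')-|c(F')-y|^2$.  Hence $y=c(F)$, and the formula
  follows.
\end{proof}

\begin{prop}[Interior centers]\label{prop:centers}
  If $h$ is large enough, then every cell of $\cS_h$ has a center, and this
  center lies in its relative interior.
\end{prop}

\begin{proof}
  The tiling is a product with the subdivided line in the third coordinate,
  and the center of a product is the pair of centers.  We may therefore
  discard that coordinate.  In this proof we write $(u,v)$ for the point
  $(u,\sqrt3\,v)$ of the plane.  Then $B=\Z^2$, $p=(\half,0)$,
  $q=(0,\half)$ and $D=[0,\half]^2$.  Put $o=(0,0)$, $e=(1,0)$ and
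  $f=(0,1)$.

  A point $(u,v)$ is nearer to $p$ than to $q$ exactly when $3v<u+\half$.
  The line $3v=u+\half$ crosses $D$ from $(0,\frac16)$ to
  $(\half,\frac13)$.  By Lemma~\ref{lem:nearest}, the pairs
  $(\beta(x),\tau(x))$ with $x\in D$ are the following ten.  The third
  column is explained below.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{c|c|c}
      \beta(x) & \tau(x) & x_{3/4}\\ \hline
      o & p & (\frac38,0)\\
      o & p,\ -p & (0,0)\\
      o,\ e & p & (\half,0)\\
      o & q & (0,\frac38)\\
      o,\ f & q & (0,\half)\\
      o,\ e & q,\ q+e & (\half,\frac38)\\
      o,\ e,\ f,\ e+f & q,\ q+e & (\half,\half)\\ \hline
      o & p,\ q & (\frac5{32},\frac7{32})\\
      o & p,\ -p,\ q & (0,\frac16)\\
      o,\ e & p,\ q,\ q+e & (\half,\frac13)
    \end{array}
  \]
  In particular, the cells in the two layers are points, segments,
  rectangles and equilateral triangles.  Their centers are their
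  circumcenters, which are interior.

  Consider a mixed cell $F=F(x)$, with bottom face $F_0=\conv\beta(x)$ and
  top face $F_1=\conv\tau(x)$.  Its slice at height $\lambda h$ is the
  Minkowski sum $F_\lambda=(1-\lambda)F_0+\lambda F_1$.  Let $U$ be the sum
  of the directions of $\aff F_0$ and $\aff F_1$, so that the slice of
  $\aff F$ at any height is parallel to $U$.  Let $E$ be the set of points
  equidistant from the vertices of $F_0$ and also equidistant from the
  vertices of $F_1$.  This set contains $x$, so it is an affine subspace
  parallel to $U^\perp$.  It therefore meets the slice of $\aff F$ at height
  $\lambda h$ in a single point $x_\lambda$.  The point $x_\lambda$ is an
  affine function of $\lambda$ and does not depend on $h$.

  Choose vertices $y_0$ of $F_0$ and $y_1$ of $F_1$.  The point
  $(x_\lambda,\lambda h)$ is the center of $F$ exactly when
  \[
    |x_\lambda-y_0|^2+\lambda^2h^2
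    =|x_\lambda-y_1|^2+(1-\lambda)^2h^2+h^2/2 ,
  \]
  that is, when
  \[
    (2\lambda-\tfrac32)\,h^2=|x_\lambda-y_1|^2-|x_\lambda-y_0|^2 .
  \]
  The right-hand side is an affine function of $\lambda$ that does not
  depend on $h$.  For large $h$ there is thus a unique solution, and it
  tends to $\frac34$ as $h\to\infty$.  The condition that $x_\lambda$ lie in
  the relative interior of $F_\lambda$ is open in $\lambda\in(0,1)$.  Since
  there are finitely many cells up to symmetry, it is enough to check this
  condition at $\lambda=\frac34$.

  Each point in the third column of the table lies in the corresponding set
  $E$.  We claim that it equals $\frac14b_0+\frac34b_1$, where $b_0$ is the
  barycenter of $F_0$ and $b_1$ is in the relative interior of $F_1$.  In
  the first seven rows $b_1$ is the barycenter of $F_1$.  In the last three
  rows it is
  \[
    \tfrac5{12}p+\tfrac7{12}q,\qquad
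    \tfrac5{18}p+\tfrac5{18}(-p)+\tfrac49q,\qquad
    \tfrac19p+\tfrac49q+\tfrac49(q+e).
  \]
  Hence the listed point is $x_{3/4}$, and it lies in the relative interior
  of $F_{3/4}$.
\end{proof}

\begin{prop}[A complex of orthoscheme faces]\label{prop:core}
  There are an integer $N$ and a compact nonpositively curved $4$-complex
  $K_0$ with the following properties.  Its cells are embedded, locally
  convex simplices.  Its vertices have labels in $\{0,\dots,N\}$, and an
  edge whose ends have labels $j$ and $k$ has length $\sqrt{|j-k|}$.  Its
  fundamental group is not a subgroup of any biautomatic group.
\end{prop}

\begin{proof}
  Fix an integer $h$ as in Proposition~\ref{prop:centers}.  Since centers
  are interior, the simplices $\conv(c(F_0),\dots,c(F_k))$, one for each
  chain of cells $F_0\subsetneq\dots\subsetneq F_k$, form a triangulation
  $\cS'$ of the slab.  Label the vertex $c(F)$ by $\theta(F)$.  By
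  Lemma~\ref{lem:levels}, the squared length of each edge is the absolute
  difference of the labels at its ends.

  The labeled triangulation is $L$-invariant.  In each of the two layers the
  centers are circumcenters, and the levels are squared circumradii plus a
  constant.  The labeled triangulation at height $0$ is therefore invariant
  under $P$, and the one at height $h$ is invariant under $\Lambda$ and $Q$.
  Thus $\cS'$ is admissible and the labels descend to $K_0=K(\cS')$.  The
  vertices of a simplex have distinct labels, so each simplex embeds in
  $K_0$.  It is locally convex because its lifts are convex subsets of
  $\R^3\times\tree$.  Proposition~\ref{prop:closing} gives the statements
  about curvature and the fundamental group.

  In the coordinates $(x_1,x_2/\sqrt3,x_3,z)$ the vertices of $\cS_h$, their
  weights and the Euclidean inner product are all rational.  Each center is
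  the unique solution of a rational linear system, so each level is a
  nonnegative rational number.  Only finitely many levels occur.  Multiply
  the labels by a common denominator, and multiply the metric by its square
  root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
  Let $n\geq N+4$, and let $\Delta$ be the fundamental simplex of type
  $\widetilde B_n$, $\widetilde C_n$ or $\widetilde D_n$.  Send each vertex
  of $K_0$ with label $k$ to the vertex $v_{k+2}$ of $\Delta$, and extend
  linearly.  By Example~\ref{ex:ortho} and Proposition~\ref{prop:core}, this
  map takes each simplex of $K_0$ isometrically onto a face of $\Delta$.

  For each maximal simplex $\sigma$ of $K_0$, take a copy of the Coxeter
  torus of the chosen type.  Choose in it a simplex with the same image in
  $\Delta$ as $\sigma$, and identify the two over $\Delta$.  The resulting
  compact complex is nonpositively curved, by repeated use of
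  Proposition~\ref{prop:gluing}.  Its maps to $\Delta$ agree on the
  identified simplices, and each of its cells lies in one of the tori.
  Hence it has the chosen type and has no free faces.  Its fundamental group
  is the free product of $\pi_1(K_0)$ with finitely many copies of $\Z^n$.
  It contains $\pi_1(K_0)$, so it is not a subgroup of any biautomatic
  group.
\end{proof}

\section{Remaining cases}\label{sec:remaining}

We close by recording the limits of these constructions.  The slab in
Section~\ref{sec:ts} is essentially $5$-dimensional, but the extra
coordinate cannot simply be dropped.  Every linear symmetry of $\Z^4$ also
preserves $\Z^4\cup(\Z^4+(\half,\half,\half,\half))$, so without it the two
reflections would generate a finite group.  Triangle-square complexes of
dimensions $2$ through $5$, including those of Conjecture~\ref{conj:lm}, are
not covered by Theorem~\ref{thm:main}.

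The cells in Proposition~\ref{prop:shapes} are not products of simplices.
Our example therefore leaves room for a common theory of simplices and cubes
in which the cells are restricted to regular simplices and their products.
What it shows is that such a theory must restrict the higher cells.  A
condition on the $2$-cells, together with nonpositive curvature, does not
suffice.

Finally, we have not computed the constant $N$ in
Proposition~\ref{prop:core}, and the complexes of Theorem~\ref{thm:coxeter}
have some disconnected links in high codimension.  That theorem says nothing
about manifolds, or about complexes of type $\widetilde A_n$, for which
lattice conditions on links are studied in \cite{Ha22}.

\end{document}
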